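\documentclass{amsart}
\usepackage{amsmath}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{question}{\textbf{Question}}

\theoremstyle{remark}
\newtheorem{remark}{\textbf{Remark}}

\def\a {\alpha}
\def\e {\epsilon}
\def\Q {\mathbb{Q}}
\def\QQ {\overline{\Q}}
\def\C {\mathbb{C}}

\numberwithin{equation}{section}

\begin{document}

\title[A SHORT ANSWER TO A QUESTION OF K. MAHLER]{A SHORT ANSWER TO A QUESTION OF K. MAHLER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1976, K. Mahler asked whether a transcendental entire function with rational Taylor coefficients can take algebraic values at all algebraic points and nowhere else. D. Marques and C. G. Moreira constructed uncountably many such functions by repeated use of Rouch\'e's theorem. In this note, we give a short proof of their result which counts no zeros: a single inequality, obtained by summing a geometric series, controls both the image and the preimage of the algebraic numbers.
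\end{abstract}

\maketitle

\section{Introduction}

An entire function $f$ is called \textit{transcendental} if no nonzero complex polynomial $P$ satisfies $P(z,f(z))=0$ identically. As is well known, this happens exactly when $f$ is not a polynomial (such a relation forces $f$ to have polynomial growth, and then Cauchy's estimates apply).

Examples of Weierstrass and St\"{a}ckel \cite{St1} show that a transcendental entire function may send the field $\QQ$ of algebraic numbers into itself. Preimages are harder to control. In 1902, St\"{a}ckel \cite{St2} did so locally: he found a transcendental function which, together with its inverse, preserves algebraicity near the origin. Mahler \cite[p. 53]{Ma} asked for a global example.

\begin{question}\label{q1}
Can a transcendental entire function $f$ with rational Taylor coefficients at the origin satisfy both $f(\QQ)\subseteq\QQ$ and $f^{-1}(\QQ)\subseteq\QQ$?
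\end{question}

If the condition on the coefficients is dropped, a positive answer follows from a theorem of Barth and Schneider \cite{BS}. Question \ref{q1} itself was settled by Marques and Moreira \cite{MM1}. Their result has since been extended to other countable dense sets \cite{MM2}, to derivatives \cite{Al} and to periodic points \cite{KMMT}. More of the history can be found in \cite{Ma,Na}.

The aim of this note is to give a simpler proof of the theorem of \cite{MM1}, which reads as follows.

\begin{theorem}[Marques and Moreira]\label{main}
The set of transcendental entire functions
\[
f(z)=\sum_{n=0}^{\infty}a_nz^n,\qquad a_n\in\Q,
\]
for which $f(\QQ)\subseteq\QQ$ and $f^{-1}(\QQ)\subseteq\QQ$ is uncountable.
\end{theorem}

We obtain $f$ as a limit of polynomials $f_n$, by adding small corrections which carry high powers of $z$ and vanish at more and more algebraic numbers $\a$. This scheme goes back to Weierstrass and St\"{a}ckel (see \cite{St1,St2} and \cite[Chapter 3]{Ma}). From \cite{MM1} we take the idea of making the corrections vanish also at the roots of $f_n-\a$, and of comparing their size with $|f_n-\a|$. In \cite{MM1}, and likewise in \cite{Al,MM2}, this comparison is made on circles chosen to avoid those roots. Zeros are then counted with multiplicity at every step, by Rouch\'e's theorem, and a second zero-counting argument handles the limit. The coefficients are made rational one at a time, by a separate approximation.

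What is new here is that each correction is compared with \textit{all} the earlier polynomials $f_i-\a$, on a \textit{whole disc}, and with \textit{summable} constants. These inequalities can simply be added, and their sum shows at once that $f(w)=\a$ implies $f_n(w)=\a$ for large $n$. The circles, the multiplicities and both zero-counting arguments disappear. Moreover, the corrections are formed by composition within $\Q[z]$, so no coefficient has to be adjusted and any enumeration of $\QQ$ will do.

\section{The proof}

Write $\QQ=\{\a_1,\a_2,\ldots\}$, and let $P_n\in\Q[z]$ be the product of the minimal polynomials of $\a_1,\ldots,\a_n$.

Start with $f_1(z)=z$. Given nonconstant polynomials $f_1,\ldots,f_n\in\Q[z]$, consider the nonzero polynomial
\[
g_n(z)=z^{1+\deg f_n}\,P_n(f_1(z))\cdots P_n(f_n(z))\in\Q[z].
\]
For $i,j\le n$, the quotient $g_n/(f_i-\a_j)$ is a polynomial, because $P_n(\a_j)=0$. These finitely many quotients are bounded on the disc $|z|\le n$. Hence every sufficiently small rational number $\e_n>0$ satisfies
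\begin{equation}\label{step}
|\e_ng_n(z)|\le 3^{-n}\,|f_i(z)-\a_j|\qquad (|z|\le n,\ \ i,j\le n).
\end{equation}
Choose any such $\e_n$ and put $f_{n+1}=f_n+\e_ng_n$. Then $f_{n+1}\in\Q[z]$ and $\deg f_{n+1}>\deg f_n$, so the recursion continues.

By (\ref{step}) with $i=j=1$, the series
\[
f(z)=z+\sum_{m\ge1}\e_mg_m(z)
\]
converges uniformly on every disc, and so $f$ is entire. Since $f-f_n=\sum_{m\ge n}\e_mg_m$ and $\sum_{m\ge n}3^{-m}\le 1/2$, adding the inequalities (\ref{step}) from the $n$th on gives
\begin{equation}\label{key}
|f(z)-f_n(z)|\le\tfrac12\,|f_i(z)-\a_j|\qquad (|z|\le n,\ \ i,j\le n).
\end{equation}
The two required inclusions are the cases $i=1$ and $i=n$ of this inequality.

For the image, fix $j$ and take $n\ge\max\{j,|\a_j|\}$. With $i=1$ and $z=\a_j$, the right-hand side of (\ref{key}) is zero. Thus $f(\a_j)=f_n(\a_j)\in\QQ$.

For the preimage, suppose that $f(w)=\a_j$ and take $n\ge\max\{j,|w|\}$. With $i=n$ and $z=w$, inequality (\ref{key}) becomes
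\[
|\a_j-f_n(w)|\le\tfrac12\,|f_n(w)-\a_j|.
\]
Thus $f_n(w)=\a_j$. As $f_n\in\Q[z]$ is nonconstant, $w$ is algebraic.

Finally, every term of $g_n$ has degree greater than $\deg f_n$, so each step only appends new terms, and each $f_n$ is a partial sum of the Taylor series of $f$. Therefore the coefficients of $f$ are rational and infinitely many of them are nonzero. In particular, $f$ is transcendental. If two sequences of choices first differ at $\e_n$, then they share $f_n$ and $g_n$, and the resulting functions have different coefficients of $z^{\deg g_n}$. Since at least two choices are available at every step, we obtain uncountably many functions $f$.
\qed

\medskip

We end with two by-products, which are not needed for Theorem \ref{main}.

\begin{remark}
Both inclusions are equalities. Indeed, given $j$, choose $w\in\QQ$ with $f_j(w)=\a_j$. Then $g_m(w)=0$ for all $m\ge j$, whence $f(w)=\a_j$. So $f(\QQ)=\QQ$, and consequently $f^{-1}(\QQ)=\QQ$.
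\end{remark}

\begin{remark}
The same argument proves the theorem of Alves \cite{Al}, that the two inclusions in Theorem \ref{main} can be required of all the derivatives $f^{(k)}$, $k\ge0$, simultaneously. Let $H_n$ be the finite set of nonconstant polynomials among $f_1,\ldots,f_n$ and their derivatives of all orders, and use instead
\[
g_n(z)=z^{1+\deg f_n}\prod_{h\in H_n}P_n(h(z))^{n+1}.
\]
For $h\in H_n$ and $j,k\le n$, the polynomial $h-\a_j$ divides $g_n^{(k)}$. So every sufficiently small rational $\e_n>0$ satisfies $|\e_ng_n^{(k)}(z)|\le3^{-n}|h(z)-\a_j|$ on $|z|\le n$, for all these $h,j,k$. As before, $f$ is entire, and termwise differentiation gives
\[
|f^{(k)}(z)-f_n^{(k)}(z)|\le\tfrac12\,|h(z)-\a_j|\qquad(|z|\le n,\ \ h\in H_n,\ \ j,k\le n).
\]
For $n>k$ we have $\deg f_n\ge n>k$, so both $h=z$ and $h=f_n^{(k)}$ belong to $H_n$. Exactly as above, the first choice gives $f^{(k)}(\QQ)\subseteq\QQ$ and the second gives $(f^{(k)})^{-1}(\QQ)\subseteq\QQ$. The last paragraph of the proof applies unchanged.
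\end{remark}

\end{document}
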